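\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=15.5cm,height=22.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\D}{\mathcal D}
\newcommand{\bn}{\mathbf n}\newcommand{\bl}{\mathbf l}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Op}{Op}
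\DeclareMathOperator*{\Res}{Res}

\title[Psi-floor diagrams in arbitrary genus]{Psi-floor diagrams in arbitrary
genus and with arbitrary insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Floor diagrams, enumerative geometry, Gromov-Witten theory}

\begin{document}

\begin{abstract}
Block, Gathmann and Markwig expressed the descendant Gromov-Witten invariants
of the plane relative to a line as counts of Psi-floor diagrams, assuming that
the genus is zero and that every Psi-class is paired with a point condition.
We remove both assumptions. All multiplicities of our diagrams are explicit:
they are Taylor coefficients of a hypergeometric factor times a polynomial that
is given by an iterated residue. We deduce a Caporaso-Harris formula with
explicit coefficients in every genus, and an operator formula for all absolute
descendant invariants of the plane.
\end{abstract}

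\maketitle

\section{Introduction}

In a \emph{descendant Gromov-Witten invariant} of $\PP^2$, each marked point of
a stable map carries a power $\psi^k$ of its cotangent line class and the
pull-back of one of the classes $1$, $h$, $\pt=h^2$. The invariant is
\emph{relative} if contact orders with a line $H$ are prescribed as well. It is
\emph{stationary} if all classes pulled back from $\PP^2$ are point classes.

Without Psi-classes, these numbers are computed by the recursion of Caporaso
and Harris \cite{CH}, by floor diagrams \cite{BM,FM}, or by an operator on a
Fock space \cite{CP,BG}. Block, Gathmann and Markwig \cite{BGM} proved that the
\emph{rational stationary} invariants, absolute and relative, are counts of
Psi-floor diagrams, and that these counts obey a Caporaso-Harris formula. In
their count a floor of degree $d$ has local multiplicity $d^s/d!^2$, where $s$
is the number of adjacent edges of a certain kind.

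Cavalieri, Johnson, Markwig and Ranganathan \cite{CJMR} extended the diagrams
to stationary invariants of any genus. In their theorem, however, the
multiplicity of a floor is itself a one-point relative descendant invariant of
a Hirzebruch surface, which has to be supplied as an input. Outside the
stationary case, counts of plane tropical curves can differ from the classical
invariants \cite{MR}. They compute logarithmic invariants instead \cite{MaR},
and recursions for some rational cases are given in \cite{BlM}.

There are also general algorithms. The absolute theory of $\PP^2$ is determined
by localization and by Virasoro constraints with topological recursion
\cite{GP,Gi,Ga}, and the relative theory can be reconstructed from it
\cite{MP}. For Virasoro operators in relative theories see \cite{GWY}. The
multiplicities in \cite{CJMR} are double ramification integrals, which can be
approached through \cite{JPPZ} or through the recursions of \cite{BR1,BR2}. To
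our knowledge, no closed formula for them has been available in general.

In this paper we prove a floor diagram theorem with explicit multiplicities
for \emph{every genus} and \emph{all insertions} $\tau_k(1)$, $\tau_k(h)$,
$\tau_k(\pt)$ (Theorem \ref{thm-main}). The local multiplicity of a floor of
genus $g$ and degree $d$ is a Taylor coefficient at $\eps=0$ of
\[
  \frac{\Gamma(1+\eps)^2}{\Gamma(1+d+\eps)^2}\;P_g(d+\eps;\bn;\bl).
\]
Here $\bn$ and $\bl$ list the weights of the adjacent edges, and $P_g$ is a
polynomial given by the residue formula \eqref{eq-residue}. Stationary
invariants use only the constant terms, and $P_0=d^s$ gives back the
multiplicities of \cite{BGM}. For the other insertions two new features appear:
floors may have negative degree, and diagrams are counted with signs. We also
obtain a Caporaso-Harris formula in every genus (Corollary \ref{cor-CH}) and a
formula for all absolute descendant invariants (Theorem \ref{thm-abs}). As in
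\cite{BGM}, there are no Psi-classes at the points of contact with $H$. We make
no new claim about counts of tropical curves in $\RR^2$.

Several ideas in the proof come from earlier work. We compute an equivariant
descendant operator at integer values of a parameter and then interpolate, as
Okounkov and Pandharipande did for $\PP^1$ \cite{OP}. The triangular relation
between descendants and contact conditions is modelled on \cite{MP}. The
Korteweg-de Vries equation enters as in \cite{Bu}, and our two commutation
relations are analogues of the recursions in \cite{BR1,BR2}. Sums over
orderings like the one in Theorem \ref{thm-reduction} occur in \cite{BSSZ} for
the ordinary double ramification cycle.

Section \ref{sec-GW} reduces all relative invariants to one family of
commuting operators. Section \ref{sec-local} computes these operators. Section
\ref{sec-floor} defines the diagrams and proves the main theorem and its
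consequences.

\section{Descendant Gromov-Witten invariants}\label{sec-GW}

We work over $\CC$ and use cohomology with rational coefficients.

\subsection{Relative descendant Gromov-Witten invariants}

For a finitely supported sequence $\alpha=(\alpha_1,\alpha_2,\dots)$ of
non-negative integers put $|\alpha|=\sum\alpha_i$, $I\alpha=\sum i\alpha_i$,
$I^\alpha=\prod i^{\alpha_i}$ and $\alpha!=\prod\alpha_i!$. Let $\omega$ be the
point class of the line $H$.

\begin{definition}[Relative invariants]
Let $I(\alpha+\beta)=d\ge0$. Consider the space \cite{Li} of connected relative
stable maps to $(\PP^2,H)$ of genus $g$ and degree $d$, with $p$ interior
marked points and $\alpha_i+\beta_i$ marked points of contact order $i$. Its
virtual dimension is $2d+g-1+p+|\alpha+\beta|$. For
$X=\tau_{k_1}(\gamma_1)\cdots\tau_{k_p}(\gamma_p)$ we let
$\langle X|\alpha,\beta\rangle_g$ be the integral over the virtual class of
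$\prod\psi_i^{k_i}\ev_i^*\gamma_i$ times $\ev^*\omega$ at each of the contact
points counted by $\alpha$.
\end{definition}

A superscript $\bullet$ allows disconnected domains of arithmetic genus $g$,
excluding connected components that are contracted and unmarked. These
invariants are sums of products of connected ones \cite{AF}.

Let $T=\CC^*$ act on $\PP^2$, fixing $H$ pointwise and a point $o\notin H$ with
tangent weights $t,t$. Lift $h$ so that $h|_H=\omega$ and $h|_o=t$. Then
\[
  H_T^*(\PP^2)=\QQ[t,h]/(h^2(h-t)),\qquad [H]=h-t,\qquad [o]=h^2 .
\]
In Sections \ref{sec-GW} and \ref{sec-local} all invariants are equivariant.
They are polynomials in $t$, and $t=0$ gives the ordinary ones. Put
$\Lambda=\QQ[\hbar^{\pm1}][x_n,y_n:n\ge1]$ and
\[
  V[X]=\sum_{g,\alpha,\beta}\hbar^{g-1}\langle X|\alpha,\beta\rangle^\bullet_g
       \,\frac{x^\alpha y^\beta}{\alpha!\,\beta!}.
\]
We use three gradings:
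\[
\begin{array}{l|cccc}
 & t&\hbar&x_n&y_n\\ \hline
 \text{energy}&0&0&n&n\\
 \text{Euler degree}&0&2&1&1\\
 \text{grade}&1&1&2n&2n+1
\end{array}
\]
Let $E$ and $\chi$ be the operators that multiply a monomial by its energy and
its Euler degree. By the dimension formula, $V[X]$ is homogeneous of grade
$\sum(k_i+\codim\gamma_i-1)$, and components without interior marked points
contribute zero. Hence $V[\emptyset]=1$ and $V[X]\in\Lambda[t]$.

For $n>0$ define operators
\[
  a_n=x_n,\qquad b_n=y_n,\qquad
  a_{-n}=\hbar n\frac{\partial}{\partial y_n},\qquad
  b_{-n}=\hbar n\frac{\partial}{\partial x_n}.
\]
Throughout, $\bn=(n_1,\dots,n_r)$ and $\bl=(l_1,\dots,l_s)$ are tuples of
\emph{weights}, and $j=\sum n_i+\sum l_i$. For coefficients $c_g(\bn;\bl)$ that
are symmetric in $\bn$ and in $\bl$ we write
\[
  \Op(c)=\sum_{g,r,s}\frac{\hbar^{g-1}}{r!\,s!}\sum_{\bn,\bl}c_g(\bn;\bl)
  :\!b_{n_1}\cdots b_{n_r}a_{l_1}\cdots a_{l_s}\!:\,.
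\]
The weights run over the non-zero integers, and the colons move all derivatives
to the right. Every $\QQ[t,\hbar^{\pm1}]$-linear operator has a unique
expansion of this form. Apart from its coefficient, the displayed term has
energy $j$, Euler degree $2g-2+r+s$ and grade $g-1+2j+r$.

\subsection{The degeneration formula}

Degenerate $\PP^2$ to the normal cone of $H$. The new component is a ruled
surface $Y\to H$, glued to $\PP^2$ along a section $H_0$, and $H$ specializes
to the disjoint section $H_\infty$. The degeneration formula \cite{Li} glues
contact points of equal order $n$ that carry dual classes, with a factor $n$
for each pair. It gives
\begin{equation}\label{eq-deg}
  V[\tau_k((h-t)\gamma)\,X]=\sum_{X=X'X''}G[\tau_k(\gamma|_H);X'|_H]\;V[X''] .
\end{equation}
Here the operator $G[\tau_k(\gamma);X']$ is formed from the disconnected
invariants of $(Y,H_0\cup H_\infty)$ with the insertion
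$\tau_k([H_\infty]\gamma)$ and the insertions $X'$ pulled back from $H$. A
curve of degree $j$ over $H$ raises the energy by $j$. So $G$ never lowers the
energy.

\begin{lemma}\label{lem-G}
If all inserted classes are $1$ or $\omega$, then $G[\tau_k(\gamma);X']$ does
not depend on $t$. For empty $X'$ it equals $\Op(c)$, where $c_g(\bn;\bl)$ is
the connected invariant with contact points of weights $\bn$ carrying $1$ and
of weights $\bl$ carrying $\omega$. Positive weights refer to $H_\infty$ and
negative ones to $H_0$.
\end{lemma}

\begin{proof}
Apply relative localization \cite{GV} to $Y$. A fixed map consists of totally
ramified covers of fibers and of maps to rubber over $H_0$ or $H_\infty$. The
Euler class of its virtual normal bundle has one factor $\pm t-\Psi$ for each
end at which the target is expanded, where $\Psi$ is the cotangent class of the
rubber. The insertion $[H_\infty]$ forces an expansion at $H_\infty$ and
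restricts to $\omega-t$. So all contributions are bounded as $t\to\infty$.
Their sum is a polynomial, hence constant.

The same argument shows that a connected invariant without interior marked
points vanishes unless it comes from a totally ramified cover of a fiber. These
covers act as the identity, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem-low}
The operators $G[\tau_k(\gamma)]$ have the following properties.
\begin{enumerate}
\item[(a)] For $\gamma=\omega$ and $k=2j+r-2$ we have $c_0(\bn;\bl)=j^s/j!^2$.
\item[(b)] Up to an additive scalar, $M:=G[\tau_0(\omega)]$ equals $M_0+M_1$,
where $M_0=\hbar^{-1}\sum_{n>0}b_nb_{-n}$ and $M_1$ is the part of energy $1$
of $\hbar^{-1}:\!\exp(\sum_{n\ne0}a_n)\!:$.
\item[(c)] Let $R_0$ be the part of energy $0$ of
$R:=G[\tau_1(\omega)]+t\,G[\tau_1(1)]$. Up to an additive scalar, all terms of
$R_0$ have positive Euler degree, and
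\[
  [R_0,b_n]=tn\Big(\frac12\sum_{n'+n''=n}b_{n'}b_{n''}
            -\frac{\hbar}{12}n^2b_n\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By rigidification \cite[Section 1.5]{MP}, $c_g(\bn;\bl)$ is the integral of the
corresponding insertions over the double ramification cycle in
$\overline M_{g,1+r+s}(H,j)$ of \cite{JPPZ}. It vanishes unless
$r+g+2j=k+1+\codim\gamma$. In genus $0$ this cycle is the fundamental class, so
(a) is the evaluation of an invariant of $\PP^1$ in \cite[Lemma 2.1]{BGM}.

For $j=0$ the cycle is
$(-1)^g(\lambda_g-2\omega\lambda_{g-1})\cap(\mathrm{DR}_g\times H)$. In this
case at most one class $\omega$ can be inserted, and $r+s\ne1$. Together with
(a) this proves (b). It also shows that the energy $0$ part of
$G[\tau_1(\omega)]$ involves only the $b_n$, with non-scalar terms for
$(g,r)=(0,3),(1,2)$. The non-scalar terms of energy $0$ in $G[\tau_1(1)]$ have
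$(g,r,s)=(0,2,1)$ or $(1,1,1)$. Their coefficients are
$\int_{\overline M_{0,4}}\psi=1$ and, by the dilaton equation,
$-2\int\lambda_1\mathrm{DR}_1(n,-n)=-n^2/12$. Now (c) follows from
$[a_{-n},b_n]=\hbar n$.
\end{proof}

\subsection{Reduction to the isolated fixed point}

An \emph{$o$-monomial} is a product $X$ of insertions $\tau_k(h^2)$. We write
$|X|$ for the number of its factors.

\begin{lemma}\label{lem-basis}
The vectors $V[X]$, for all $o$-monomials $X$, form a basis of $\Lambda[t]$
over $\QQ[t,\hbar^{\pm1}]$. All terms of $V[X]$ have Euler degree at least
$-|X|$. A monomial of Euler degree $e$ is a $\QQ[t]$-linear combination of
vectors $\hbar^cV[X]$ with $2c-|X|\ge e$.
\end{lemma}

\begin{proof}
Put $u_{2n-1}=x_n/\hbar$ and $u_{2n}=y_n/\hbar$, so that $u_i$ has grade $i$. A
connected component of genus $g$ with $\ell$ contact points contributes
$t^\delta\hbar^{g-1+\ell}$ times $\ell$ variables $u_i$. The prefactor has
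positive grade unless $\delta=g=0$ and $\ell=1$. (For $\ell=0$ its grade is the
sum of the $k_i+1$ on that component.) Therefore
\[
  V[\tau_{k_1}(h^2)\cdots\tau_{k_p}(h^2)]=\prod_i C_{k_i}u_{k_i+1}+\cdots,
\]
where the omitted monomials in the $u_i$ have smaller grade, or equal grade and
fewer factors. By \eqref{eq-deg} at $t=0$ and Lemma \ref{lem-low}(a) we have
$C_{2n-2}=n/n!^2$ and $C_{2n-1}=1/n!^2$. This triangularity proves the first
claim.

A component with $p'\ge1$ interior points has $2g-2+\ell\ge-p'$, with equality
only for $g=0$ and $\ell=p'=1$. This gives the second claim. It also shows that
the part of $V[X]$ of Euler degree $-|X|$ is a product of linear forms
$C_{k_i}u_{k_i+1}+\cdots$. These products are linearly independent. So the
terms of lowest Euler degree in a combination of the $\hbar^cV[X]$ cannot
cancel, and the third claim follows.
\end{proof}

We can thus define commuting $\QQ[t,\hbar^{\pm1}]$-linear operators $A_k(t)$ of
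grade $k+1$ by
\[
  A_k(t)\,V[X]=V[\tau_k(h^2)X]\qquad\text{for all $o$-monomials $X$}.
\]
For $v\in\Lambda$ the vector $A_k(t)v$ is a polynomial in $t$, so we may
substitute other variables for $t$. Polynomiality of an operator is always
meant in this sense. Operators with different arguments need not commute.

Fix $k_1,\dots,k_p\ge0$. For an ordering $\sigma$ of a set
$J\subset\{1,\dots,p\}$ write
$A_\sigma=A_{k_{\sigma(1)}}(h_{\sigma(1)})A_{k_{\sigma(2)}}(h_{\sigma(2)})\cdots$.
Put $\tilde V_\emptyset=1$ and
\[
  \tilde V_J=\sum_\sigma A_\sigma\prod_{c=1}^{|J|-1}
   \frac{h_{\sigma(c)}-t}{h_{\sigma(c)}-h_{\sigma(c+1)}},\qquad
  \tilde G_J=\sum_\sigma A_\sigma\prod_{c=1}^{|J|-1}
   \frac{1}{h_{\sigma(c)}-h_{\sigma(c+1)}}.
\]

\begin{theorem}[Reduction to $o$]\label{thm-reduction}
The operators $\tilde V_J$ and $\tilde G_J$ are polynomial in the $h_i$. If
$h_i$ is read as the class $h$ on the $i$-th factor of $(\PP^2)^p$, then for
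all $\gamma_i\in H_T^*(\PP^2)$
\[
  V[\tau_{k_1}(\gamma_1)\cdots\tau_{k_p}(\gamma_p)]
  =\int_{(\PP^2)^p}(\gamma_1\otimes\dots\otimes\gamma_p)\;
   \tilde V_{\{1,\dots,p\}}\,1 .
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: Properties of $\tilde V_J$.} A pole along $h_i=h_{i'}$ is at
most simple and comes from orderings in which $i$ and $i'$ are adjacent.
Exchanging them changes the sign of the residue, because $A_{k_i}(h)$ and
$A_{k_{i'}}(h)$ commute. So there are no poles.

The same argument shows that the scalar factors in $\tilde V_J$ add up to a
polynomial in the $h_i-t$. It is homogeneous of degree $0$, and the limit
$|h_1-t|\gg|h_2-t|\gg\cdots$ shows that it is $1$. Letting all $h_i$ tend to
$t$ along a general line, we get
\begin{equation}\label{eq-diag}
  \tilde V_J|_{h_i=t\ (i\in J)}=\prod_{i\in J}A_{k_i}(t).
\end{equation}
Put $\Pi_J=\prod_{i\in J}(h_i-t)$. For $i\in J$ we claim that
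\begin{equation}\label{eq-CHgeneral}
  (h_i-t)\,\tilde V_J=\sum_{i\in J'\subset J}
  \Pi_{J'}\,\tilde G_{J'}\,\tilde V_{J\setminus J'}.
\end{equation}
Indeed, set $h_{\sigma(|J|+1)}=t$ and let $i=\sigma(c_0)$. The coefficient of
$A_\sigma$ on the right is its coefficient in $\tilde V_J$ times
$\sum_{c\ge c_0}(h_{\sigma(c)}-h_{\sigma(c+1)})=h_i-t$.

\textbf{Step 2: The geometric operators.} By Lemma \ref{lem-basis} and
Poincar\'e duality there is an operator $V_J$ with coefficients in
$H_T^*((\PP^2)^J)$ whose pairing with $\bigotimes\gamma_i$ sends $V[X]$ to
$V[X\prod_{i\in J}\tau_{k_i}(\gamma_i)]$ for all $o$-monomials $X$. It
satisfies \eqref{eq-diag} by definition. Push-forward from $H^{J'}$ is
multiplication by $\Pi_{J'}$, and $h^2|_H=0$. So \eqref{eq-deg} says that the
$V_J$ satisfy \eqref{eq-CHgeneral}, with $\tilde G_{J'}$ replaced by an
operator $G^i_{J'}$ with coefficients in $H^*(H^{J'})$. By Lemma \ref{lem-G}
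this operator does not depend on $t$.

\textbf{Step 3: Comparison.} We show by induction on $|J|$ that
$V_J=\tilde V_J$ on $(\PP^2)^J$ and $G^i_J=\tilde G_J$ on $H^J$. Fix
$v\in\Lambda$ and put $\Delta=(V_J-\tilde V_J)v$. The induction hypothesis
gives
\begin{equation}\label{eq-Delta}
  (h_i-t)\Delta=\Pi_J\,(G^i_J-\tilde G_J)v\qquad\text{for all }i\in J.
\end{equation}
The class $\Delta$ vanishes at $(o,\dots,o)$ by \eqref{eq-diag}. Consider a
fixed component that has $H$ as its $i$-th factor and $o$ as another factor.
There $\Pi_J=0$ and $h_i-t$ is not a zero divisor, so $\Delta$ vanishes again.
Restriction to the fixed locus is injective. Hence $\Delta$ vanishes on setting
any one $h_i$ equal to $t$, that is, $\Delta=\Pi_J\Delta'$ with
$\Delta'\in\Lambda[t]\otimes H^*(H^J)$. Now \eqref{eq-Delta} reads
\[
  (h_i-t)\Delta'=(G^i_J-\tilde G_J)v\qquad\text{on }H^J.
\]
The right side does not involve $t$, while the left side has positive degree in
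$t$ unless $\Delta'=0$. So both sides vanish.
\end{proof}

\section{Local multiplicities}\label{sec-local}

\subsection{The polynomials $P_g$}

Let $B_1$ and $B_2$ be the $1$-periodic functions equal to $\rho-\frac12$ and
$\rho^2-\rho+\frac16$ for $0\le\rho<1$. Put $\kappa_0=1$ and
\[
  \kappa_r(\bn)=\int_{(\RR/\ZZ)^r}\exp\Big(-\frac\hbar4\sum_{i,i'=1}^r
   n_in_{i'}B_2(\rho_i-\rho_{i'})\Big)\,d\rho\;\in\;\QQ[\bn][[\hbar]].
\]
For a power series $u(w)$ set
\[
  K(u)=\sum_{r\ge0}\frac1{r!}\,\kappa_r(\partial_{v_1},\dots,\partial_{v_r})
   \,u(v_1)\cdots u(v_r)\Big|_{v=0}.
\]
Finally let $\wp(w)=e^w/(1-e^w)^2$, and
$(1+t)_j=\Gamma(1+t+j)/\Gamma(1+t)$ for $j\in\ZZ$.

\begin{definition}[$\Phi_{g,d}$]\label{def-Phi}
Given $d\ge0$ and power series $a(w)$, $b(w)$, put
\[
  u(w)=b(w)+\hbar\sum_{i=1}^d\wp(w-w_i),\qquad
  F_i=t+b'(w_i)+\hbar\sum_{i'\ne i}\wp'(w_i-w_{i'}),
\]
and consider
\begin{equation}\label{eq-residue}
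  (-\hbar)^{-d}\Res_{w_d=0}\cdots\Res_{w_1=0}\;K(u)
  \prod_{i=1}^d\frac{e^{a(w_i)-w_i}\,dw_i}{F_1+\dots+F_i}.
\end{equation}
The denominators are expanded in powers of $1/t$, and the residue in $w_1$ is
taken first. Now take $b(w)=\sum_{i\le r}\zeta_ie^{n_iw}$ and
$a(w)=\sum_{i\le s}\xi_ie^{l_iw}$. The coefficient of
$\hbar^g\zeta_1\cdots\zeta_r\xi_1\cdots\xi_s$ in \eqref{eq-residue} is a
polynomial in the weights and $1/t$. We define the rational function
$\Phi_{g,d}(\bn;\bl)$ by setting $t=d-j$ in it.
\end{definition}

The integrals $\kappa_r$ are modelled on the Feynman-Kac formula for the heat
trace of $-\frac\hbar2\partial^2+u$. Potentials with double poles as in $u$ are
familiar from the Korteweg-de Vries equation \cite{AMM}. Neither fact is needed
below.

\begin{theorem}[Formula for $A_k$]\label{thm-local}
Let $g,r,s\ge0$.
\begin{enumerate}
\item[(a)] There is a polynomial $P_g(d;\bn;\bl)$ that equals
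$d!^2\,\Phi_{g,d}(\bn;\bl)$ for all integers $d\ge0$. Its degree is at most
$2(g+r+s)+1$ in $d$ and at most $2g$ in the weights. It is given by one
polynomial in $d$, $\bl$ and the power sums $\sum_in_i^c$ $(c\ge1)$ for all
$r$.
\item[(b)] For $k\ge0$, the operator $A_k(t)$ is the part of grade $k+1$ in the
expansion at $t=0$ of
\[
  \Op\Big(\frac{P_g(j+t;\bn;\bl)}{(1+t)_j^2}\Big).
\]
\end{enumerate}
\end{theorem}

By (a), finitely many of the residues \eqref{eq-residue} give $P_g$ by Lagrange
interpolation. The proof occupies the rest of this section.

\subsection{Commutation relations and localization}

Let $Z=V[\exp\sum_kz_k\tau_k(h^2)]$ and $\partial_k=\partial/\partial z_k$. By
Lemma \ref{lem-basis} there is a unique operator $A(t)$ with
\[
  A(t)Z=\mathsf DZ,\qquad
  \mathsf D=\sum_{k\ge0}\partial_k+\frac1\hbar
   \Big(1+t^2\sum_{k\ge0}(-1)^kz_k\Big).
\]
It equals $\sum_{k\ge0}A_k(t)$ plus terms of grade at most $0$. A
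\emph{coefficient} of an operator will mean the coefficient of a power of
$\hbar$ in a matrix entry between monomials in $x,y$. By homogeneity, the
coefficients of $A(t)$ are power series in $t$.

\begin{lemma}\label{lem-comm}
We have $[M+tE,A(t)]=[R+t^2\chi,A(t)]=-t^2A(t)$.
\end{lemma}

\begin{proof}
Write $h^2=(h-t)h+th$ in $\tau_0(h^2)$, and $h^2=(h-t)(h+t)+t^2$ in
$\tau_1(h^2)$. Apply \eqref{eq-deg} to the first summands, and the divisor and
dilaton equations to the second ones. We find that, up to additive scalars, the
operators
\begin{align*}
  O_0&=M+tE-\partial_0+t^2\sum_kz_{k+1}\partial_k+\frac{t^4z_0^2}{2\hbar},\\
  O_1&=R+t^2\chi-\partial_1+t^2\sum_kz_k\partial_k
\end{align*}
annihilate $Z$. The term with $z_0^2$ comes from $\int_{\PP^2}h^5=t^3$. A
direct computation, using $[\chi,\hbar^{-1}]=-2\hbar^{-1}$, gives
$[O_i,\mathsf D]=-t^2\mathsf D$. Since $A(t)-\mathsf D$ also annihilates $Z$,
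we get $[O_i,A(t)]Z=-t^2A(t)Z$. Now use Lemma \ref{lem-basis}.
\end{proof}

For $m\ge1$ put
\[
  \theta_m=\frac{t-\omega}m,\qquad
  \mathsf e_m=\frac1{m\prod_{i=1}^m(\omega+i\theta_m)^2},\qquad
  L_m=\frac{t^2}\hbar\int_H\frac{(y_m+\omega x_m)\,\mathsf e_m}{1+\theta_m}.
\]
Since $\omega^2=0$, substituting $t=m+\omega$ in a function records its value
and its first derivative at $m$.

\begin{lemma}\label{lem-loc}
There is an invertible operator $S$ with the following properties.
\begin{enumerate}
\item[(a)] The coefficients of $S^{\pm1}$ are Laurent polynomials in $t$. These
operators never lower the energy, and their parts of energy $0$ are $1$ plus
terms of positive Euler degree.
\item[(b)] The coefficients of $A(t)-\sum_mSL_mS^{-1}$ are Laurent polynomials
in $t$. In particular those of $A(t)$ are rational functions.
\item[(c)] At $t=m+\omega$ we have
$A(t)=\hbar^{-1}(1+\omega)_m^2\,S\,(b_{-m}+\omega a_{-m})\,S^{-1}$.
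\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the contribution to $Z$ of the fixed loci with unexpanded target.
Every other fixed locus is obtained by gluing a rubber map to such a locus,
with the extra factor $1/(-t-\Psi)$ \cite[Section 3]{GV}. All interior marked
points lie over $o$. Hence $Z=SW$, where $S-1$ is the operator formed from
these rubber integrals. A stable rubber map of degree $0$ over $H$ has positive
Euler degree. This gives (a) for $S$, and a geometric series gives it for
$S^{-1}$.

The series $W$ is the usual sum over graphs \cite{GP,GV}. An edge of degree $m$
is a cover of a line through $o$. Such lines are parametrized by $H$, and the
cover has tangent weight $\theta_m$ over $o$. As
$T_{\PP^2}(-\log H)=\mathcal O(1)^{\oplus2}$, the edge contributes
$\mathsf e_m$, to be integrated over $H$ against $y_m+\omega x_m$. A vertex
over $o$ of genus $g$ with $p_0$ edges and marked points in total contributes
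\[
  \hbar^{g-1}t^{2p_0-2}\int_{\overline M_{g,p_0}}
  \frac{(t^g-\lambda_1t^{g-1}+\cdots)^2\prod_{\text{points}}\psi_i^{k_i}}
       {\prod_{\text{edges}}(\theta-\psi)}.
\]
In the unstable cases the integral means $\theta$ for one edge,
$1/(\theta+\theta')$ for two edges, and $(-\theta)^k$ for an edge and a marked
point.

Thus $\sum_k\partial_k$ adds a point with the insertion $1/(1-\psi)$. On a
stable vertex this sum is finite. If the point is the end of an edge, it
multiplies $W$ by $\sum_mL_m$. This proves (b).

The new point acts on vertices exactly as an edge with $\theta=1$ does. An edge
can also form a vertex alone or with one marked point, and these two cases are
the remaining terms of $\mathsf D$. Since $\theta_m=1$ at $t=m+\omega$, we have
there
$(\partial/\partial x_m+\omega\,\partial/\partial y_m)W=\mathsf e_m\mathsf DW$
and $\mathsf e_m^{-1}=m(1+\omega)_m^2$. This proves (c).
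\end{proof}

\subsection{The operator $A(t)$ at positive integers}

\begin{lemma}\label{lem-KdV}
If $n_1+\dots+n_r=-m$, then
\[
  \Big(m(2\hbar\partial_\hbar+r-1)-\frac\hbar{12}\sum_in_i^3\Big)\kappa_r(\bn)
  +\sum_{i<i'}(n_i+n_{i'})\,\kappa_{r-1}(\bn^{ii'})=0,
\]
where $\bn^{ii'}$ is obtained by replacing $n_i$ and $n_{i'}$ by their sum.
\end{lemma}

\begin{proof}
The function $\pi(\rho)=-\sum_in_iB_1(\rho-\rho_i)$ on the circle has slope $m$
and jumps by $n_i$ at $\rho_i$. The mean of its two limits at $\rho_i$ is
$\pi_i=-\sum_{i'\ne i}n_{i'}B_1(\rho_i-\rho_{i'})$. Put
\[
  Q=\int\pi^2d\rho=\frac12\sum_{i,i'}n_in_{i'}B_2(\rho_i-\rho_{i'}).
\]
Then $\kappa_r=\int e^{-\hbar Q/2}$ and
$\partial Q/\partial\rho_i=-2n_i\pi_i$. The total change of $\pi^3/3$ around
the circle is zero, so $mQ+\sum_i(n_i\pi_i^2+n_i^3/12)=0$. Hence the vector
field $\Xi=\sum_i\pi_i\,\partial/\partial\rho_i$ satisfies
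\[
  \Xi\,e^{-\hbar Q/2}
  =\Big(2m\hbar\partial_\hbar-\frac\hbar{12}\sum_in_i^3\Big)e^{-\hbar Q/2}.
\]
Its divergence as a distribution is
$(r-1)m+\sum_{i<i'}(n_i+n_{i'})\delta(\rho_i-\rho_{i'})$. The function $Q$ is
continuous and piecewise smooth, so integration by parts on $(\RR/\ZZ)^r$ gives
the claim.
\end{proof}

\begin{proposition}\label{prop-integer}
Write $A(t)=\Op(f(t))$. For integers $m\ge1$ we have
$f_g(m;\bn;\bl)=m!^2\,\Phi_{g,j+m}(\bn;\bl)$ if $g\ge0$ and $j+m\ge0$, and
$f_g(m;\bn;\bl)=0$ otherwise.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-loc} we can write
$A(m)=m!^2\hbar^{-1}\sum_{d\ge0}A^{(d)}$, where $A^{(d)}$ has energy $d-m$ and
$A^{(0)}$ is $b_{-m}$ plus terms of Euler degree greater than $1$. Let
$a(w)=\sum a_ne^{nw}$ and $b(w)=\sum b_ne^{nw}$. For a power series $\varphi$
in $\hbar$, in $a(w)$, $b(w)$ and in their derivatives, let $[\varphi]_j$ be
the normally ordered coefficient of $e^{jw}$.

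The second relation of Lemma \ref{lem-comm} gives
\[
  m^2\big([\chi,A^{(0)}]-A^{(0)}\big)+[R_0,A^{(0)}]=0 .
\]
By Lemma \ref{lem-low}(c) this determines $A^{(0)}$ from its part of Euler
degree $1$. By Lemmas \ref{lem-low}(c) and \ref{lem-KdV} the solution is
$A^{(0)}=[\varphi_0]_{-m}$ with $\varphi_0=K(b(w+\cdot))$.

The first relation gives, for $d\ge1$,
\begin{equation}\label{eq-rec}
  dm\,A^{(d)}+[M_0,A^{(d)}]=[A^{(d-1)},M_1].
\end{equation}
This determines $A^{(d)}$, because $M_0$ is nilpotent in each energy. We have
$[M_0,[\varphi]_j]=[D\varphi]_j$, where $D$ is the derivation with $Da=b'$ and
$Db=0$ that commutes with $\partial_w$.

To compute the right side of \eqref{eq-rec} we use Wick's formula. The product
of $\varphi$ and $e^{a(w')}$ is brought into normal order by adding
$\hbar\sum_{n>0}ne^{n(w'-w)}$ to $b(w)$. For the opposite product one adds
$\hbar\sum_{n>0}ne^{n(w-w')}$. These are the expansions of $\hbar\wp(w-w')$ on
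the two sides of $w$ in the cylinder $\CC/2\pi i\ZZ$. The coefficient of
$e^{w'}$ is an integral over a circle on the respective side, so the difference
is a residue. We obtain $[[\varphi]_j,M_1]=[\nabla\varphi]_{j+1}$ with
\[
  \nabla\varphi=-\frac1\hbar\Res_{w'=w}\;e^{a(w')-(w'-w)}\,
  \varphi\big|_{b\,\mapsto\,b+\hbar\wp(\cdot-w')}\;dw' .
\]
The residue vanishes modulo $\hbar$, so no negative powers of $\hbar$ arise.
Hence $A^{(d)}=[\varphi_d]_{d-m}$ with
$\varphi_d=(dm+D)^{-1}\nabla\varphi_{d-1}$.

By induction, $\varphi_d$ at $w=0$ is \eqref{eq-residue} at $t=m$. Indeed, the
substitution in $\nabla$ turns $u,F_1,\dots,F_{d-1}$ for $d-1$ variables into
those for $d$ variables. The operator $dm+D$ multiplies the resulting integrand
by $dm+\sum_ib'(w_i)$, which is $F_1+\dots+F_d$ as $\wp'$ is odd.
\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem \ref{thm-local}]
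The rational functions $f_g$ with $g<0$ vanish by Proposition
\ref{prop-integer}. Fix $g\ge0$ and non-zero integer weights. Write
$f(t)=f_g(t;\bn;\bl)$ and define a rational function $P$ by
$P(j+t)=(1+t)_j^2f(t)$. By the same proposition,
\begin{equation}\label{eq-values}
  P(d)=d!^2\,\Phi_{g,d}(\bn;\bl)
  \qquad\text{for integers $d\ge0$ with $d>j$}.
\end{equation}

\textbf{Step 1: $P$ is a polynomial.} The function $f$ is regular at $0$. The
operator $SL_mS^{-1}$ raises the energy by at least $m$, and its only pole away
from $0$ is at $-m$, of order at most $2$. By Lemma \ref{lem-loc}(b), $f$ has
at most double poles at $-1,\dots,-j$ and no other poles. This settles the case
$j\ge0$.

For $j<0$ we need double zeros of $f$ at $0,1,\dots,-j-1$. At the positive
integers they follow from Lemma \ref{lem-loc}(c). At $0$ we use
$h^2\equiv(h-t)(h+t)$ modulo $t^2$. It shows that
$A_k(t)\equiv G[\tau_k(\omega+t)]$, so $A(t)$ does not lower the energy modulo
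$t^2$.

\textbf{Step 2: The degree of $P$.} Terms of grade $k+1$ contribute to $f$ a
multiple of $t^{k+2-g-2j-r}$. We bound the $k$ that occur in the expansion at
$t=\infty$. The function $f$ is a linear combination of entries of $A(t)$
between monomials in $\hbar,x,y$ whose Euler degrees differ by $2g-2+r+s$.
Expand the input monomial as in Lemma \ref{lem-basis}, and write
$V[\tau_k(h^2)X]$ in terms of connected invariants. By that lemma, the
component through the new point has
\[
  2\cdot\text{genus}-2+\#\{\text{interior and contact points}\}\le2g-1+r+s .
\]

Localize on this component. Suppose the new point lies on a stable vertex of
genus $g_0$ with $p_0$ special points. Each connected piece of the rest of the
curve contains an attaching node and a contact point. So
$2g_0-2+p_0\le2g-1+r+s$, and $k\le3g_0-3+p_0\le\frac32(2g-1+r+s)$. Otherwise
the sum over $k$ is $1/(1+\theta_m)$, whose expansion at infinity involves only
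$k\le-1$. The extra terms of $\mathsf D$ also have $k\le-1$. In all cases
$k+2-g-r\le N:=2(g+r+s)+1$. Thus $\deg P\le N$.

\textbf{Step 3: Dependence on the weights.} Let $r+s>0$ and $d\ge0$. By
\eqref{eq-values} and Step 2,
\[
  \sum_{i=0}^{N+1}(-1)^i\binom{N+1}i(d+i)!^2\,\Phi_{g,d+i}=0
\]
for all non-zero integer weights with $j<d$. These are Zariski dense, so this
is an identity of rational functions. The $i$-th summand has poles only on the
hyperplane $j=d+i$. Hence no summand has poles. The identity then shows that
$d!^2\Phi_{g,d}$ is a polynomial $P_g$ in $d$ and the weights, of degree at
most $N$ in $d$.

Since $\kappa_{r+1}(\bn,0)=\kappa_r(\bn)$, we have
$\Phi_{g,d}(\bn,0;\bl)=\Phi_{g,d}(\bn;\bl)$. This gives $P_g$ for $r=s=0$ as
well. By \eqref{eq-values}, $P_g$ specializes to $P$, which proves (b).

In \eqref{eq-residue} give degree $1$ to $t$ and the weights, $-1$ to the
$w_i$, and $-2$ to $\hbar$. The factors $K(u)$ and $e^{a(w_i)-w_i}$ have degree
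at most $0$, and so has each factor $\hbar^{-1}dw_i/(F_1+\dots+F_i)$. Hence
$P_g$ has degree at most $2g$ in the weights. It is symmetric in $\bn$ and
unchanged by appending a zero. So it is a polynomial in the power sums that
does not depend on $r$.
\end{proof}

\begin{example}[Genus $0$ and $1$]\label{ex-P1}
We have $P_0=d^s$ and
\[
  P_1=\frac{d^s}{24}\Big((2d-1)\sum n_i^2+(2d-2)\sum l_i^2
      +\big(d-\sum l_i\big)^2-2d\Big).
\]
To see this, put $\hat a=a-w$ and
\[
  \phi_d=\frac{e^{da+b}}{d!^2}(1+\hbar\nu_d),\qquad
  \nu_d=\frac{2d-1}{24}(da''+b'')+\frac{d^2}{24}\hat a'^2-\frac d{12}.
\]
Modulo $\hbar^2$ we have $\phi_0=\varphi_0$ and
\[
  \nabla\phi_{d-1}=-\frac{e^{da+b}}{(d-1)!^2}\Big(\hat a'
  +\hbar\hat a'\big(\nu_{d-1}-\tfrac1{12}\big)
  +\hbar\tfrac{2d-1}{24}(\hat a'''+3\hat a'\hat a''+\hat a'^3)\Big).
\]
Inside $[e^{da+b}\,\cdot\,]_{d-m}$ we may replace $(b'+m)\nu$ by
$-\nu'-d\hat a'\nu$, for any $\nu$. Doing so for $\nu=1+\hbar\nu_d$ turns
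$(dm+D)\phi_d$ into $\nabla\phi_{d-1}$. So $[\phi_d]_{d-m}$ solves
\eqref{eq-rec} modulo $\hbar^2$, and its coefficients give $P_0$ and $P_1$.
\end{example}

\section{Psi-floor diagrams}\label{sec-floor}

\subsection{Relative Psi-floor diagrams}

Fix $g\ge0$, sequences $\alpha,\beta$ with $I(\alpha+\beta)=d$, and $p\ge1$
insertions $\tau_{k_i}(\gamma_i)$ with $\gamma_i\in\{1,h,\pt\}$. Assume the
dimension condition
\begin{equation}\label{eq-dim}
  \sum_{i=1}^p(k_i+\codim\gamma_i)=2d+g-1+p+|\beta| .
\end{equation}

\begin{definition}[Psi-floor diagrams]
A \emph{Psi-floor diagram} $\D$ for these data is a connected graph on the
vertex set $\{1,\dots,p\}$ with the following structure.
\begin{enumerate}
\item The vertices carry an arbitrary linear order $v_1\prec\dots\prec v_p$.
Every bounded edge is directed from a smaller to a larger vertex, and every end
is directed away from its vertex.
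\item Edges and ends have positive integer weights. Every flag, that is, every
half-edge at a vertex, is \emph{thick} or \emph{thin}. Each bounded edge has
exactly one thick flag.
\item There are $\alpha_i$ thin and $\beta_i$ thick ends of weight $i$, labeled
by the corresponding contact points.
\item Each vertex has a genus $g_v\ge0$, and $b_1(\D)+\sum g_v=g$.
\end{enumerate}
Let $\bn_v$ and $\bl_v$ list the weights of the thick and the thin flags at
$v$, with a minus sign for incoming flags. Their total sum $d_v\in\ZZ$ is the
\emph{degree} of $v$. With $r_v$ the number of thick flags at $v$, we require
\[
  \delta_v:=k_v+2-g_v-2d_v-r_v\ge0 .
\]
\end{definition}

The last condition bounds the $d_v$ from above, and hence bounds all weights.
So there are finitely many diagrams.

\begin{definition}[Multiplicity of a diagram]
The \emph{local multiplicity} $\mu_v$ is the coefficient of $\eps^{\delta_v}$
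in
\[
  \frac{P_{g_v}(d_v+\eps;\bn_v;\bl_v)}{(1+\eps)_{d_v}^2}.
\]
For $1\le i<p$ put $s_i=\sum_{c\le i}(2-\codim\gamma_{v_c}-\delta_{v_c})$ and
\[
  \iota_i=\begin{cases}
   1&\text{if $v_i<v_{i+1}$ and $s_i\ge0$},\\
   -1&\text{if $v_i>v_{i+1}$ and $s_i<0$},\\
   0&\text{otherwise},\end{cases}
\]
where $<$ is the usual order of the integers. We set
\[
  \mult(\D)=\frac{\iota_1\cdots\iota_{p-1}}{|\Aut\D|}\prod_v\mu_v
  \prod_{e\text{ bounded}}\operatorname{weight}(e).
\]
The group $\Aut\D$ permutes parallel edges of equal weight and thickening.
\end{definition}

\subsection{The equality of the two counts}

\begin{theorem}[Floor diagram formula]\label{thm-main}
For every genus and all insertions satisfying \eqref{eq-dim},
\[
  \langle\tau_{k_1}(\gamma_1)\cdots\tau_{k_p}(\gamma_p)|\alpha,\beta\rangle_g
  =\sum_\D\mult(\D).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm-reduction} at $t=0$, the generating polynomial of the
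disconnected invariants is the coefficient of $\prod h_i^{2-\codim\gamma_i}$ in
\[
  \sum_{v_1\prec\dots\prec v_p}\;
  \prod_{i=1}^{p-1}\frac{h_{v_{i+1}}}{h_{v_{i+1}}-h_{v_i}}\cdot
  A_{k_{v_p}}(h_{v_p})\cdots A_{k_{v_1}}(h_{v_1})\,1 .
\]
Insert Theorem \ref{thm-local}(b), and draw each $b_n$ as a thick flag and each
$a_n$ as a thin flag. Every derivative must act on a variable created at an
earlier vertex. This joins a thick and a thin flag of the same weight $n$ and
gives a factor $\hbar n$. The remaining variables are the ends. We obtain a
finite sum over possibly disconnected diagrams, each counted with $1/|\Aut\D|$.
The vertex $v$ contributes $\mu_vh_v^{\delta_v}$, and the total power of
$\hbar$ is $g-1$.

Expand all terms in the region $|h_1|\ll\dots\ll|h_p|$. The $i$-th scalar
factor becomes $\sum_{s\ge0}(h_{v_i}/h_{v_{i+1}})^s$ if $v_i<v_{i+1}$, and
$-\sum_{s<0}(h_{v_i}/h_{v_{i+1}})^s$ otherwise. By \eqref{eq-dim} we have
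$\sum_v(2-\codim\gamma_v-\delta_v)=0$. So the required monomial arises exactly
when $s=s_i$ in the $i$-th factor for all $i$. This gives the sign
$\iota_1\cdots\iota_{p-1}$.

It remains to pass to connected diagrams. The scalar factor of an order is
$\prod_ih_{v_i}/(h_{v_i}-h_{v_{i-1}})$ with $h_{v_0}=0$. Its sum over all
shuffles of two orders is the product of their factors. This follows by
induction from
\[
  \frac1{(x-z)(y-z)}=\frac1{(x-z)(y-x)}+\frac1{(y-z)(x-y)}.
\]
Hence the disconnected count is the same sum of products of connected counts as
for the invariants. Induction on $p$ finishes the proof.
\end{proof}

\begin{example}
We compute $\langle\tau_2(\pt)\tau_0(1)|(1),0\rangle_1$ using Example
\ref{ex-P1}. A non-zero sign requires $1\prec2$ and $\delta_1=0$. There are
four such diagrams. Two of them have multiplicity zero, because
$P_1(1;1;\emptyset)=P_1(-1;-1;\emptyset)=0$. In the other two, vertex $1$ has
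degree $2$ and genus $0$, while vertex $2$ has degree $-1$ and carries the end.

If the vertices are joined by one edge of weight $2$, then $g_2=1$ and the
multiplicity is $\frac12\cdot2\cdot P_1(-1;-2;1)=\frac5{12}$. If they are
joined by two edges of weight $1$, then $g_2=0$ and the multiplicity is
$-\frac12$. The total $-\frac1{12}$ equals
$\langle\tau_1(\pt)|(1),0\rangle_1=P_1(1;\emptyset;1)$, as the string equation
demands.
\end{example}

\begin{remark}[The stationary case]\label{rem-stat}
If all $\gamma_i=\pt$, then \eqref{eq-dim} forces all $\delta_v=0$. Only the
order $1\prec\dots\prec p$ and degrees $d_v\ge0$ contribute, and
\[
  \mu_v=\frac{P_{g_v}(d_v;\bn_v;\bl_v)}{d_v!^2}.
\]
Since $A_k(0)=G[\tau_k(\omega)]$, this evaluates the one-point relative
invariants of the first Hirzebruch surface that serve as multiplicities in
\cite{CJMR}. In genus $0$ it is the local multiplicity of \cite{BGM}. Their
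chosen edges are the thick flags at vertices of positive degree, and their
white vertices are the vertices with $d_v=k_v=0$.
\end{remark}

\subsection{The Caporaso-Harris formula in arbitrary genus}

\begin{corollary}[Caporaso-Harris formula]\label{cor-CH}
For a product $X$ of stationary insertions, the non-equivariant invariants
satisfy
\begin{align*}
  \langle\tau_k(\pt)X|\alpha,\beta\rangle^\bullet_g
  =\sum&\binom\alpha{\alpha'}\binom\beta{\beta'}
   \frac{I^{\alpha''+\beta''}}{\alpha''!\,\beta''!}\cdot
   \frac{P_{g'}(d';\bn;\bl)}{d'!^2}\\
   &\cdot\langle X|\alpha-\alpha'+\alpha'',\beta-\beta'+\beta''
    \rangle^\bullet_{g+1-g'-|\alpha''+\beta''|}.
\end{align*}
The sum runs over all sequences $\alpha'\le\alpha$, $\beta'\le\beta$,
$\alpha''$, $\beta''$ such that
\[
  d':=I(\alpha'+\beta')-I(\alpha''+\beta'')\ge0,\qquad
  g':=k+2-2d'-|\beta'+\alpha''|\ge0 .
\]
The tuple $\bn$ has $\beta'_i$ entries $i$ and $\alpha''_i$ entries $-i$. The
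tuple $\bl$ has $\alpha'_i$ entries $i$ and $\beta''_i$ entries $-i$. Binomial
coefficients of sequences are products over the entries.
\end{corollary}

\begin{proof}
Compare coefficients in $V[\tau_k(\pt)X]=A_k(0)V[X]$, using Theorem
\ref{thm-local}(b).
\end{proof}

For arbitrary insertions, several marked points can move to $H$ together. The
Caporaso-Harris formula is then \eqref{eq-CHgeneral}, and its coefficients
$\tilde G_J$ are explicit by Theorem \ref{thm-local}.

\subsection{Absolute descendant Gromov-Witten invariants}

By Theorem \ref{thm-local}(a) we can define $P_g(d;\bn,1^e;\bl)$ for arbitrary
$e$ by adding $e$ to every power sum of $\bn$. Give a new variable $q$ grade
$3$, and give $\eps$ and $\eta$ grade $1$. Let $\mathsf B_k(\eps,\eta)$ be the
part of grade $k+1$ in the expansion at $\eps=\eta=0$ of
\[
  \mathsf B(\eps,\eta)=\Op\Big(\sum_{e\in\ZZ}q^e\,
  \frac{P_g(j+e+\eps;\bn,1^{e+\eta};\bl)}{(1+\eps)_{j+e}^2\,(1+\eta)_e}\Big).
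\]
Write $\langle v\rangle$ for the value of a vector $v$ at $x=y=0$, and
$\omega_i$ for the class $\omega$ on the $i$-th factor of a product.

\begin{theorem}[Absolute invariants]\label{thm-abs}
For $J\subset\{1,\dots,p\}$, consider the fixed component of $(\PP^2)^p$ with
factors $H$ for $i\in J$ and $o$ for $i\notin J$. The restriction to it of the
equivariant class
\[
  \sum_{g,d}\hbar^{g-1}q^d\,\ev_*\Big(\prod_i\psi_i^{k_i}\cap
  [\overline M^\bullet_{g,p}(\PP^2,d)]^{\mathrm{vir}}\Big)
\]
is
\[
  \Big\langle\prod_{i\in J}\mathsf B_{k_i}(\omega_i,\omega_i-t)
  \prod_{i\notin J}\mathsf B_{k_i}(t,0)\;1\Big\rangle .
\]
\end{theorem}

Localization on $(\PP^2)^p$ then gives every absolute descendant invariant. As
in the proof of Theorem \ref{thm-main}, the result is a finite sum over floor
diagrams. They have no ends, and each vertex carries an extra integer $e$.

\begin{proof}
Let $\Sigma=\exp(q\,\partial/\partial y_1)$. Conjugation by $\Sigma$ replaces
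$b_1$ by $b_1+q$, so $\Sigma A_k(t)\Sigma^{-1}=\mathsf B_k(t,0)$. By
degeneration, the restriction in question is $U_J(V[X])$. Here
$X=\prod_{i\notin J}\tau_{k_i}(h^2)$, and $U_J$ is the $H^*(H^J)$-valued
functional formed from the invariants of $(Y,H_0)$ with the points of $J$ on
$H_\infty$. So it suffices to prove
\begin{equation}\label{eq-U}
  U_J(v)=\Big\langle\prod_{i\in J}\mathsf B_{k_i}(\omega_i,\omega_i-t)\,
  \Sigma v\Big\rangle .
\end{equation}
As $\omega_i^2=0$, only terms with $j+e\ge0$ occur. Reading the product from
the left, $j$ is bounded above at each step, and the grade then leaves finitely
many terms.

A connected curve in $(Y,H_0)$ of degree $j$ over $H$, with $\ell$ contact
points of total order $n$ and no other marked points, moves in virtual
dimension $3j+n+g-1+\ell$. This exceeds $\ell$ unless the curve is a single
fiber. That proves \eqref{eq-U} for $J=\emptyset$.

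Assume \eqref{eq-U} for $J$ and add a point with class $\omega$. Localize on
$\PP^2$ \cite{GP}. The vertices over $o$ and the edges contribute $W$, with an
extra factor $q^m/(m!(-\theta_m)^m)$ for an edge of degree $m$. At a vertex
over $H$ this edge inserts $\hbar(\omega-t)/(-\theta_m-\psi)$. Since $Z=SW$,
the extra factors and the vertices over $H$ make up the functional $U_JS$.

Let $U'$ be the sum of the new functionals over all powers $\psi^k$ at the new
point. As in $\mathsf D$, we add the terms for a contracted rational vertex
that carries the new point alone or with one other marked point. These terms
are polynomial in $t$, and their grades correspond to $k\le-1$. The
coefficients of the powers of $\hbar$ and $q$ in $U'(v)$ are rational in $t$.
At $t=\omega-m$ we have $\theta_m=-1$, and the argument for Lemma
\ref{lem-loc}(c) gives
\[
  U'=\frac{m!}{\hbar q^m}\,U_J\,S(y_m+\omega x_m)S^{-1}.
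\]

At the same value of $t$ we have
\[
  (t+m)^2L_m=\frac{y_m+\omega x_m}{\hbar\prod_{i=1}^{m-1}(\omega-i)^2},
\]
and Lemma \ref{lem-loc}(b) gives $(t+m)^2A(t)=S\,(t+m)^2L_m\,S^{-1}$. The proof
of Theorem \ref{thm-local} showed that $A(t)=\Op(P_g(j+t;\bn;\bl)/(1+t)_j^2)$.
Therefore
\[
  \hbar^{-1}S(y_m+\omega x_m)S^{-1}
  =\Op\Big(\frac{P_g(j-m+\omega;\bn;\bl)}{(1+\omega)_{j-m}^2}\Big).
\]
Move $\Sigma$ past this operator, and let $e+m$ be the number of factors $b_1$
that are replaced by $q$. Since $m!/(e+m)!=1/(1+m)_e$, we obtain
\[
  U'(v)=\Big\langle\prod_{i\in J}\mathsf B_{k_i}(\omega_i,\omega_i-t)\;
  \mathsf B(\omega,\omega-t)\,\Sigma v\Big\rangle
\]
at $t=\omega-m$, for all $m\ge1$. Both sides have coefficients that are
rational in $t$, so they agree identically. Separating the grades completes the
induction.
\end{proof}

\begin{example}[One-point invariants]
For $p=1$ both restrictions in Theorem \ref{thm-abs} are those of
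$\langle\mathsf B_k(h,h-t)1\rangle$. Setting $t=0$ we find, for all $g\ge0$ and
$d\ge1$,
\[
  \sum_k\ev_*\big(\psi^k\cap[\overline M_{g,1}(\PP^2,d)]^{\mathrm{vir}}\big)
  =\frac{P_g(d+h;1^{d+h};\emptyset)}{\prod_{i=1}^d(i+h)^3}
  \quad\text{in }\QQ[h]/(h^3).
\]
For $g=0$ this is the familiar $J$-function of $\PP^2$. For $g=1$ the numerator
is $(d+h)(d+h-1)/8$. In genus $1$ and degree $2$, the invariants
$\langle\tau_5(\pt)\rangle$, $\langle\tau_6(h)\rangle$ and
$\langle\tau_7(1)\rangle$ are thus $\frac1{32}$, $-\frac3{32}$ and
$\frac{23}{128}$.
\end{example}

\end{document}
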